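\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kk}{\mathfrak{k}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On compacts possessing smooth $q$-convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.}
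We find the optimal smooth version, for every $q$, of Shcherbina's theorem on strictly plurisubharmonic functions near a compact set. If a compact set in an $n$-dimensional complex manifold has no $q$-pseudoconcave subsets, then near it there is a smooth function with at least $\lfloor n/q\rfloor$ positive Levi eigenvalues. We prove that this number cannot be raised in any compact complex manifold. We also give a necessary and sufficient condition, involving a Hermitian metric, for the existence of a smooth $q$-convex function.}

\section{Introduction}

A smooth real function on a complex manifold of dimension $n$ is called \emph{$q$-convex} if its Levi form has at least $n-q+1$ positive eigenvalues at every point. Thus the $1$-convex functions are the strictly plurisubharmonic ones. The finiteness and vanishing theorems of Andreotti--Grauert \cite{AG} rest on such functions. For $q>1$ they are difficult to construct, since sums and regularized maxima of $q$-convex functions need not be $q$-convex. Gluing usually produces only a function which is \emph{$q$-convex with corners}, that is, locally the maximum of finitely many $q$-convex functions.

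Our subject is the existence of $q$-convex functions without corners near a prescribed compact set.

\begin{definition}
A compact subset $\K$ of a complex manifold possesses a smooth $q$-convex function if such a function exists on some open neighbourhood of $\K$.
\end{definition}

Shcherbina \cite{Sh} proved that $\K$ possesses a smooth $1$-convex function exactly when it has no $1$-pseudoconcave subsets. Other proofs are due to Sibony (see the introduction of \cite{Sh}) and S{\l}odkowski \cite{Sl22}. Pawlaschyk--Shcherbina \cite{PS} showed that $\K$ has no $q$-pseudoconcave subsets exactly when there is a $q$-convex function \emph{with corners} near $\K$. By Diederich--Forn{\ae}ss \cite{DF}, corners can be smoothed at the price of replacing $q$ by
\[ \tilde q:=n-\lfloor n/q\rfloor+1 . \]
They also showed that this loss is unavoidable for exhaustion functions. That does not decide whether any loss occurs in our problem. Their obstruction is already present for domains in $\C^n$, where every compact set possesses the function $|z|^2$.

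The following theorem determines the loss for all $n$ and $q$. It also shows how the geometric condition can be modified to avoid the loss.

\begin{maintheorem}
Let $\M$ be a complex manifold of dimension $n$ and let $1\le q\le n$.
\begin{enumerate}
\item[(1)] A compact set $\K\subset\M$ possesses a smooth $q$-convex function if and only if there is a Hermitian metric $\omega$ on $\M$ for which $\K$ has no $(\omega,q)$-pseudoconcave subsets.
\item[(2)] A compact set $\K\subset\M$ without $q$-pseudoconcave subsets possesses a smooth $\tilde q$-convex function.
\item[(3)] If $\M$ is compact and $q\ge2$, then $\M$ contains a compact set without $q$-pseudoconcave subsets which possesses no smooth $(\tilde q-1)$-convex function.
\end{enumerate}
\end{maintheorem}

Both kinds of pseudoconcavity are defined in Section 2. They coincide for $q=1$, and then (1) is Shcherbina's theorem. Manifolds are nonempty, second countable and of pure dimension, and Stein open sets may be disconnected.

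Section 2 contains the definitions, the quoted results and two lemmas. In Section 3 we attach to a finite family of Stein open sets a compact set on which no function has many positive Levi eigenvalues, and we choose the family so that this set has no $q$-pseudoconcave subsets. The Main Theorem is proved in Section 4. Section 5 contains consequences and a question.

\medskip
\noindent{\bf Remark.} The principal new result is (3). Part (2) is the combination of \cite{PS} and \cite{DF}, and is stated to display the bound which (3) proves to be optimal. Part (1) is much softer than (3). It comes from a gluing argument in the spirit of \cite{Sh, PS, Sl22} and a choice of metric going back to Andreotti--Vesentini \cite{AV}.

\section{Preliminaries}

We write $|z|$ for the Euclidean norm, $\|z\|_\infty$ for the maximum norm, $\B_r$ for the ball $\{|z|<r\}\subset\C^n$, and $bU$ for the boundary of a set $U$.

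Let $\omega$ be a Hermitian metric on $\M$. We call a smooth function \emph{$(\omega,q)$-convex} if at every point the sum of the $q$ smallest eigenvalues of its Levi form with respect to $\omega$ is positive (cf.\ \cite{De}). Equivalently, the Levi form has positive trace on every $q$-dimensional complex subspace. Such a function is $q$-convex. The forms satisfying this condition make up an open convex cone which is stable under the addition of semipositive forms.

\begin{definition}\label{def:concave}
A nonempty closed set $Z\subset\M$ is $q$-pseudoconcave if there are no point $x\in Z$ and $q$-convex function $\psi$ near $x$ such that $\psi|_Z$ has a local maximum, strict or not, at $x$. It is $(\omega,q)$-pseudoconcave if the same holds with $(\omega,q)$-convex functions $\psi$.
\end{definition}

By a pseudoconcave subset of $\K$ we mean a subset which is pseudoconcave in $\M$. Adding or subtracting $\varepsilon|z|^2$ in a chart shows that $q$-pseudoconcavity amounts to the local maximum principle for functions with at most $q-1$ negative Levi eigenvalues. For $q<n$ it therefore agrees with the notion of Rothstein used in \cite{Sh, PS}; see \cite[Theorems 4.2 and 5.1]{Sl86} and \cite[Proposition 3.3]{HST}. We shall only use Definition \ref{def:concave}. Note that a $q$-pseudoconcave set is $q'$-pseudoconcave for all $q'\le q$.

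We quote two classical results.

\begin{theorem}[Diederich--Forn{\ae}ss \cite{DF}]\label{thm:DF}
On a complex manifold of dimension $n$, every $q$-convex function with corners is a uniform limit of smooth $\tilde q$-convex functions.
\end{theorem}

\begin{theorem}[Bishop \cite{Bi}; see also {\cite[Chapter VII.C]{GR}}]\label{thm:Bishop}
Let $X$ be a Stein manifold of dimension $n$, let $L\subset X$ be compact and $\mathcal O(X)$-convex, and let $U$ be a neighbourhood of $L$. Then there are a holomorphic map $w\colon X\to\C^n$ and a union $P$ of connected components of $\{\|w\|_\infty<1\}$ such that $L\subset P\Subset U$.
\end{theorem}

In this situation $P$ is Stein and $\|w\|_\infty=1$ on $bP$. It will matter that $w$ has exactly $n$ components.

Part (a) of the next lemma is due to Pawlaschyk--Shcherbina \cite{PS}. We include it because one argument gives both parts.

\begin{lemma}\label{lem:glue}
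Let $\K\subset\M$ be compact.
\begin{enumerate}
\item[(a)] If $\K$ has no $q$-pseudoconcave subsets, there is a $q$-convex function with corners near $\K$.
\item[(b)] If $\K$ has no $(\omega,q)$-pseudoconcave subsets, there is a smooth $(\omega,q)$-convex function near $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a function admissible if it is of the required kind, and call a compact set bad if there is no admissible function near it. The empty set is not bad. The intersection of a chain of bad sets is bad, since each of its neighbourhoods contains a member of the chain. So if $\K$ is bad, Zorn's lemma gives a minimal bad set $Z\subset\K$.

By hypothesis there are $x\in Z$ and a smooth admissible function $\psi$ near $x$ such that $\psi|_Z$ has a local maximum at $x$. Take coordinates centred at $x$ and subtract $\psi(x)+\varepsilon|z|^2$ from $\psi$. We obtain a ball $B\ni x$ and a number $a>0$ such that $\psi$ is admissible near $\overline B$, $\psi(x)=0$, and $\psi<-6a$ on $Z\cap bB$. The compact set $Z'=Z\setminus\{z\in B:\psi>-a\}$ is smaller than $Z$. Hence there is an admissible function $\varphi$ on an open set $U\supset Z'$. After shrinking $U$ and scaling $\varphi$, we have $|\varphi|<a$.

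In case (a) let $\mu(s,t)=\max(s,t)$. In case (b) let $\mu$ be a regularized maximum: it is smooth and convex, its partial derivatives are nonnegative with sum $1$, and it equals $\max(s,t)$ for $|s-t|\ge a$. In both cases $\mu$ takes a pair of admissible functions to an admissible function. The functions
\[
\begin{array}{ll}
\psi+4a & \text{on } \{z\in B:\psi>-2a\},\\
\mu(\varphi,\psi+4a) & \text{on } U\cap B,\\
\varphi & \text{on } U\setminus\{z\in\overline B:\psi\ge-6a\}
\end{array}
\]
agree on the overlaps, and these three open sets cover $Z$. So $Z$ is not bad, a contradiction.
\end{proof}

The second lemma is a relative form of the Morse-theoretic argument of Andreotti--Frankel \cite{AF}. Homology and cohomology have real coefficients, and $H^k_c$ denotes sheaf cohomology with compact supports. By \cite{AF} and Poincar\'e duality,
\begin{equation}\label{eq:AF}
H^k_c(X)=0\quad\text{for } k<n
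\end{equation}
whenever $X$ is a Stein manifold of dimension $n$.

\begin{lemma}\label{lem:morse}
Let $X\subset\C^n$ be a Stein open set and let $E\subset\C^n$ be a complex linear subspace of dimension $j+1$. Let $v\le u$ be smooth functions on $X$ whose Levi forms are positive definite on $E$ at every point. Then the set $S=\{v<0\le u\}$ satisfies $H^k_c(S)=0$ for $k\le j$.
\end{lemma}

\begin{proof}
Put $\Omega=\{u<0\}$ and $\Omega'=\{v<0\}$. Since $S=\Omega'\setminus\Omega$ is closed in the oriented manifold $\Omega'$, Alexander--Lefschetz duality gives $H^k_c(S)\cong H_{2n-k}(\Omega',\Omega)$. Consider a relative cycle of dimension $l\ge 2n-j$. Its boundary lies in a compact set $C\subset\Omega$.

Let $\sigma\ge0$ be a smooth strictly plurisubharmonic exhaustion of $X$. Choose $c<0$ and $b>0$ such that $u\le c$ and $\sigma-1/v<b$ on $C$. Let $\theta$ be a smooth convex nondecreasing function which vanishes on $(-\infty,c]$ and has $\theta(0)>b+3$. Then
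\[ \tau=\sigma-1/v+\theta(u) \]
exhausts $\Omega'$, and its Levi form is positive on $E$. Moreover, $\tau<b$ on $C$ and $\tau>b+3$ on $S$. Approximate $\tau$ by a Morse function $\tau'$ with $|\tau-\tau'|<1$ whose Levi form is still positive on $E$. For a regular value $b'\in(b+1,b+2)$ we have $C\subset\{\tau'\le b'\}\subset\Omega$.

At a critical point of $\tau'$, a real subspace of $E$ on which the real Hessian is nonpositive contains no complex line, so its dimension is at most $j+1$. The Hessian thus has at least $j+1$ positive eigenvalues, and its index is at most $2n-j-1$. Consequently $H_l(\Omega',\{\tau'\le b'\})=0$, and our cycle is trivial in $H_l(\Omega',\Omega)$.
\end{proof}

\section{Construction and properties of the sets $\kk_j(\V)$}

Let $\V=(V_1,\dots,V_N)$ be a finite family of open subsets of $\M$ and let $j\ge1$. Denote by $T_j(\V)$ the closed set of points which belong to $\overline V_\alpha$ for at least $j+1$ indices $\alpha$. Put
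\[ G_j(\V)=\Big(\bigcup_\alpha V_\alpha\Big)\setminus T_j(\V),\qquad \kk_j(\V)=\M\setminus G_j(\V). \]
The closed set $\kk_j(\V)$ consists of the points which are not covered at all and those which are covered too often. Its first property holds for every family of Stein sets.

\begin{theorem}\label{thm:obstruction}
Let $\M$ be a compact complex manifold of dimension $n$, let $1\le j\le n-1$, and let $\V$ be a finite family of Stein open subsets of $\M$. Then $\kk_j(\V)$ possesses no smooth $(n-j)$-convex function.
\end{theorem}

\begin{proof}
For $I\subset\{1,\dots,N\}$ put $V_I=\bigcap_{\alpha\in I}V_\alpha$, with $V_\emptyset=\M$. The set $V_I$ is Stein if $I\neq\emptyset$. Let $\R_V$ denote the constant sheaf on an open set $V$, extended by zero. Consider the complex $\F$ of sheaves
\[ 0\to\bigoplus_{|I|=j}\R_{V_I}\to\dots\to\bigoplus_{|I|=1}\R_{V_I}\to\R_{\M}\to0 . \]
The term with $|I|=k$ stands in degree $-k$, and the differentials are the alternating sums of the natural inclusions. A point of $G:=G_j(\V)$ lies in exactly $s$ of the sets $V_\alpha$, where $1\le s\le j$. The stalk of $\F$ there is the full augmented chain complex of a simplex with $s$ vertices. Hence $\F$ is exact on $G$.

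For a locally closed set $S\subset\M$, let $\HH^0(S)$ be the hypercohomology of $\F|_S$ with compact supports in degree $0$. It is computed by the spectral sequence with
\begin{equation}\label{eq:ss}
E_1^{-k,l}=\bigoplus_{|I|=k}H^l_c(S\cap V_I),\qquad 0\le k\le j.
\end{equation}
For $S=\M$ we have $E_1^{0,0}=H^0(\M)\ne0$. No nonzero differential leaves this position. The differentials which enter it come from the positions $(-k,k-1)$ with $1\le k\le j$, and these vanish by \eqref{eq:AF}. Therefore
\begin{equation}\label{eq:nonzero}
\HH^0(\M)\neq0 .
\end{equation}

Suppose that there is a smooth $(n-j)$-convex function near $\kk_j(\V)$. Multiplying by a cutoff, we get $\varphi\in C^\infty(\M)$ whose Levi form has at least $j+1$ positive eigenvalues at every point outside $G$. We contradict \eqref{eq:nonzero} by the bumping method of \cite{AG}.

Cover $\M$ by open sets $U_1,\dots,U_m$, each of which is of one of two types. Either $U_i\subset G$, or $U_i$ is a ball, relatively compact in a chart, and the Levi form of $\varphi$ is positive on a fixed $(j+1)$-dimensional subspace $E_i\subset\C^n$ at all points of $\overline U_i$. Take a subordinate partition of unity $(\chi_i)$ and put
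\[ \varphi_i=\varphi-\varepsilon(\chi_1+\dots+\chi_i),\qquad 0\le i\le m. \]
Fix $\varepsilon>0$ so small that on each $U_i$ of the second type the Levi forms of all of $\varphi_0,\dots,\varphi_m$ are positive on $E_i$.

Let $c\in\R$ and $1\le i\le m$. The set $S=\{\varphi_i<c\le\varphi_{i-1}\}$ lies in $U_i$, and we claim that $\HH^0(S)=0$. If $U_i\subset G$, this holds because $\F|_S$ is exact. Otherwise Lemma \ref{lem:morse}, applied to $X=U_i\cap V_I$, $u=\varphi_{i-1}-c$ and $v=\varphi_i-c$, gives $H^k_c(S\cap V_I)=0$ for $|I|=k\le j$. So all terms of total degree $0$ in \eqref{eq:ss} vanish, and the claim follows.

Now use the exact sequences
\[ \HH^0(\{\varphi_{i-1}<c\})\to\HH^0(\{\varphi_i<c\})\to\HH^0(S)=0 \]
for $i=1,\dots,m$. They show that $\HH^0(\{\varphi<c\})\to\HH^0(\{\varphi<c+\varepsilon\})$ is onto for every $c$. The set $\{\varphi<c\}$ is empty for $c=\min\varphi$, and after finitely many steps of size $\varepsilon$ it equals $\M$. Hence $\HH^0(\M)=0$, contrary to \eqref{eq:nonzero}.
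\end{proof}

The second property holds for a suitably chosen family.

\begin{theorem}\label{thm:family}
Let $\M$ be a compact complex manifold of dimension $n$, and let $q$ and $j$ be integers with
\begin{equation}\label{eq:range}
2\le q\le n<(j+1)q .
\end{equation}
Then there is a finite family $\V$ of Stein open subsets of $\M$ such that $\kk_j(\V)$ has no $q$-pseudoconcave subsets.
\end{theorem}

We assume \eqref{eq:range} for the rest of this section. Each set $V_\alpha$ will be the preimage, in a bounded domain, of a convex subset of $\C^{q}$. A $q$-pseudoconcave set which meets $V_\alpha$ must reach a certain part of its boundary, and we shall keep $T_j(\V)$ away from that part. The condition \eqref{eq:range} enters through the following lemma. The positive relation in it is modelled on the domains of \cite{DF}, where $j+1$ conormals add up to zero. Here we need such a relation for every $j+1$ members of an arbitrarily large family. We obtain it from a moment curve, much as in the construction of neighbourly polytopes.

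\begin{lemma}\label{lem:linear}
For every $N\ge j+1$ there are complex linear maps $f_\alpha\colon\C^n\to\C^{q-1}$ and $h_\alpha\colon\C^n\to\C$, $1\le\alpha\le N$, and a constant $A>0$ such that for every set $I$ of $j+1$ indices:
\begin{enumerate}
\item[(a)] the map $w\mapsto(f_\alpha(w),h_\alpha(w))_{\alpha\in I}$ is injective;
\item[(b)] there are numbers $\lambda_{I,\alpha}>0$ with $\sum_{\alpha\in I}\lambda_{I,\alpha}=1$ and
\[ \Big|\sum_{\alpha\in I}\lambda_{I,\alpha}h_\alpha(w)\Big|\le A\max_{\alpha\in I}|f_\alpha(w)|\qquad\text{for all } w\in\C^n. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the tuples $w=(p_1,\dots,p_{q-1})$ of complex polynomials in one variable with $\deg p_1\le2j$ and $\deg p_i\le j$ for $i\ge2$. They form a space of dimension
\[ 2j+1+(q-2)(j+1)=(j+1)q-1\ge n. \]
Identify $\C^n$ with a subspace of it, and put
\[ f_\alpha(w)=(p_1(\alpha),\dots,p_{q-1}(\alpha)),\qquad h_\alpha(w)=p_1'(\alpha). \]
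If these vanish for all $\alpha\in I$, then $p_1$ has $j+1$ double zeros and every other $p_i$ has $j+1$ zeros. So $w=0$, which proves (a).

The rational function $p_1(\zeta)\prod_{\beta\in I}(\zeta-\beta)^{-2}$ is $O(|\zeta|^{-2})$ at infinity, so its residues add up to zero. Its residue at $\alpha\in I$ is
\[ p_1'(\alpha)\prod_{\beta\in I\setminus\{\alpha\}}(\alpha-\beta)^{-2}+c_{I,\alpha}\,p_1(\alpha), \]
where $c_{I,\alpha}$ does not depend on $w$. The coefficients of the $p_1'(\alpha)$ are positive. Dividing by their sum gives (b).
\end{proof}

Next comes the local construction. Let $\rho$ be a smooth strictly plurisubharmonic function on $\B_2$, and let
\[ g_y(z)=2\sum_k\frac{\partial\rho}{\partial z_k}(y)(z_k-y_k)+\sum_{k,l}\frac{\partial^2\rho}{\partial z_k\partial z_l}(y)(z_k-y_k)(z_l-y_l) \]
be its Levi polynomial at $y$. We assume that for some $c>0$
\begin{equation}\label{eq:taylor}
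\rho(z)\ge\rho(y)+\Re g_y(z)+c|z-y|^2\qquad\text{for all } y,z\in\overline\B_1 .
\end{equation}
By Taylor's formula, this can always be achieved by shrinking and rescaling a chart.

\begin{proposition}\label{prop:local}
Let $t\in\R$, $\delta>0$ and $C=\overline\B_{1/2}\cap\{\rho=t\}$. There is a finite family $\V$ of Stein open sets, with closures in $\overline\B_1\cap\{|\rho-t|<\delta\}$, such that every set which is $q$-pseudoconcave in $\B_2$ and meets $C$ also meets $G_j(\V)$.
\end{proposition}

\begin{proof}
We may assume that $C\ne\emptyset$.

\medskip
\noindent{\bf Step 1.} \textsl{Choice of the constants.}
Fix $\eta\in(0,\delta)$ so small that for all $y\in C$ and $z\in\overline\B_1$
\begin{equation}\label{eq:lens}
\rho(z)\le t+\eta\ \text{ and }\ \Re g_y(z)\ge-3\eta\quad\Longrightarrow\quad |z|<1\ \text{ and }\ \rho(z)>t-\delta .
\end{equation}
This is possible because, by \eqref{eq:taylor}, the conditions on the left give $c|z-y|^2\le4\eta$.

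Since $g_y(y)=0$, there are points $y_1,\dots,y_N\in C$ such that the sets $\{|g_\alpha|<\eta\}$ cover $C$, where $g_\alpha:=g_{y_\alpha}$. Repeating points if necessary, we have $N\ge j+1$. Let $\Gamma$ be a common bound for the $|g_\alpha|$ on $\overline\B_1$. Apply Lemma \ref{lem:linear}, and let $\lambda>0$ be the least of the numbers $\lambda_{I,\alpha}$. Put $\kappa=\eta/A$ and choose $b>2\eta$ with
\begin{equation}\label{eq:b}
\lambda b-3\eta>\Gamma .
\end{equation}
Let $R$ be the rectangle
\[ R=\{\zeta\in\C:\ -2\eta<\Re\zeta<b,\ |\Im\zeta|<2\eta\}. \]
Let $Q$ be the set of $w\in\C^n$ such that $|f_\alpha(w)|\le\kappa$ and $|h_\alpha(w)|\le\Gamma+b+2\eta$ hold together for at least $j+1$ indices $\alpha$. By Lemma \ref{lem:linear}(a), $Q$ is bounded.

\medskip
\noindent{\bf Step 2.} \textsl{Definition of the family.}
The compact set $L=\overline\B_1\cap\{\rho\le t\}$ is convex with respect to plurisubharmonic functions on $\B_2$, hence $\mathcal O(\B_2)$-convex. Theorem \ref{thm:Bishop} gives a Stein open set $P$ with $L\subset P\Subset\B_2\cap\{\rho<t+\eta\}$, a holomorphic map $w\colon\B_2\to\C^n$ and a number $r\in(0,1)$ such that $\|w\|_\infty<r$ on $L$ and $\|w\|_\infty=1$ on $bP$. As $m\to\infty$, the map
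\[ W=\big((w_1/r)^m,\dots,(w_n/r)^m\big) \]
tends uniformly to $0$ on $L$ and to infinity on $bP$. Fix $m$ so large that
\begin{equation}\label{eq:W}
|f_\alpha\circ W|<\kappa\ \text{ and }\ |h_\alpha\circ W|<\eta\ \text{ on $L$ for all $\alpha$},\qquad W(bP)\cap Q=\emptyset .
\end{equation}
Define
\[ F_\alpha=f_\alpha\circ W,\qquad H_\alpha=g_\alpha+h_\alpha\circ W,\]
\[ V_\alpha=\{z\in P\cap\B_1:\ |F_\alpha(z)|<\kappa,\ H_\alpha(z)\in R\}, \]
and let $\V=(V_1,\dots,V_N)$. Each $V_\alpha$ is Stein, being the preimage of a convex open set under a holomorphic map on a Stein open set. Since $C\subset L\cap\B_1$, it follows from \eqref{eq:W} that $C\cap\{|g_\alpha|<\eta\}\subset V_\alpha$. Thus $\V$ covers $C$.

Let $z\in\overline V_\alpha$. Then $\rho(z)<t+\eta$. If $\rho(z)\le t$, then $z\in L$, so \eqref{eq:W} gives $\Re g_\alpha(z)\ge-3\eta$, and \eqref{eq:lens} gives $\rho(z)>t-\delta$. Hence $\overline V_\alpha\subset\overline\B_1\cap\{|\rho-t|<\delta\}$.

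\medskip
\noindent{\bf Step 3.} \textsl{If $z\in T_j(\V)\cap\overline V_\beta$, then $z\in P\cap\B_1$ and $\Re H_\beta(z)<b$.}

Choose a set $I\ni\beta$ of $j+1$ indices with $z\in\overline V_\alpha$ for all $\alpha\in I$. For these indices $|F_\alpha(z)|\le\kappa$ and $H_\alpha(z)\in\overline R$. It follows that $W(z)\in Q$. Since $z\in\overline P$, we get $z\in P$ from \eqref{eq:W}. Moreover, Lemma \ref{lem:linear}(b) and $A\kappa=\eta$ give
\begin{equation}\label{eq:average}
\sum_{\alpha\in I}\lambda_{I,\alpha}\Re g_\alpha(z)\ \ge\ \sum_{\alpha\in I}\lambda_{I,\alpha}\Re H_\alpha(z)-\eta .
\end{equation}
The right side is at least $-3\eta$. So $\Re g_\alpha(z)\ge-3\eta$ for some $\alpha$, and $|z|<1$ by \eqref{eq:lens}. If $\Re H_\beta(z)$ were equal to $b$, the right side of \eqref{eq:average} would be at least $\lambda b-3\eta$. The left side is at most $\Gamma$, so this is excluded by \eqref{eq:b}.

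\medskip
\noindent{\bf Step 4.} \textsl{The maximum principle.}
Suppose that $Z$ is $q$-pseudoconcave in $\B_2$, contains a point $z_0\in C$, and misses $G_j(\V)$. Choose $\beta$ with $z_0\in V_\beta$, and let $Z_0$ be the closure of $Z\cap V_\beta$. It is a compact subset of $Z\cap T_j(\V)\cap\overline V_\beta$.

The harmonic function
\[ s(\zeta)=\sinh\frac{\pi(\Re\zeta+2\eta)}{4\eta}\,\cos\frac{\pi\Im\zeta}{4\eta} \]
is positive in $R$ and vanishes on the three sides of $R$ other than $\{\Re\zeta=b\}$. Put
\[ v=s\circ H_\beta-\Lambda\,|F_\beta-F_\beta(z_0)|^2 . \]
Then $v(z_0)>0$. Since $|F_\beta(z_0)|<\kappa$, we can fix $\Lambda>0$ so large that $v\le0$ on $\overline V_\beta\cap\{|F_\beta|=\kappa\}$. By Step 3, at each point of $Z_0\setminus V_\beta$ either $|F_\beta|=\kappa$ or $H_\beta$ lies on one of the three sides where $s$ vanishes. Thus $v\le0$ on $Z_0\setminus V_\beta$.

Take $0<\varepsilon<v(z_0)$ and put $\psi=v+\varepsilon|z|^2$. The maximum of $\psi$ on $Z_0$ is attained at a point of the open set $V_\beta$, so it is a local maximum of $\psi|_Z$. On the other hand, $s\circ H_\beta$ is pluriharmonic. Hence at every point the Levi form of $\psi$ is positive definite on $\ker dF_\beta$, a space of dimension at least $n-q+1$. So $\psi$ is $q$-convex, which contradicts the $q$-pseudoconcavity of $Z$.
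\end{proof}

To pass to a compact manifold we need several such families which do not meet one another. We place them near different level sets of a single strictly plurisubharmonic function, provided by Shcherbina's theorem.

\begin{proof}[Proof of Theorem \ref{thm:family}]
Cover $\M$ by finitely many balls, each relatively compact in a chart and centred at its origin. Let $\Sigma$ be the union of their boundary spheres. Every $1$-pseudoconcave set $Z\subset\M$ meets $\Sigma$. Otherwise its intersection with one of the balls would be nonempty and compact, and $|z|^2$ would have a local maximum on $Z$.

However, $\Sigma$ contains no $1$-pseudoconcave set $Z$. Indeed, take a minimal collection of the spheres whose union contains $Z$. Some point of $Z$ lies on just one sphere of this collection. Near that point $Z$ is contained in this sphere, and so $|z|^2$ is constant on $Z$ there, which is impossible. By \cite{Sh}, or by Lemma \ref{lem:glue}(b) with $q=1$, there is a smooth strictly plurisubharmonic function $\rho$ on a neighbourhood $\mathfrak A$ of $\Sigma$.

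For $x\in\Sigma$ choose a chart $\B_2\subset\mathfrak A$ centred at $x$ in which \eqref{eq:taylor} holds. Let $g$ be the Levi polynomial at $x$ and let $a=c/16$. In this chart define
\[ O_x=\{z\in\B_{1/2}:\ \rho(z)<\rho(x)+a,\ \Re g(z)>-a\},\qquad C_{x,t}=\overline\B_{1/2}\cap\{\rho=t\}, \]
and let $J_x$ be the interval $(\rho(x)+a,\rho(x)+2a)$. The set $O_x$ is a neighbourhood of $x$.

\medskip
\noindent{\bf Claim.} \textit{If $t\in J_x$, then every $1$-pseudoconcave set $Z$ which meets $O_x$ meets $C_{x,t}$.}

\medskip
To see this, maximize the strictly plurisubharmonic function $\Re g+\frac c4|z|^2$ over the compact set $Z\cap\overline\B_{1/2}\cap\{\rho\le t\}$. The maximum exceeds $-a$, because $Z$ meets $O_x$. At points of this set with $|z|=1/2$, inequality \eqref{eq:taylor} bounds the function by $2a-4a+a=-a$. So the maximum is attained in $\B_{1/2}$. It cannot be a local maximum on $Z$, so it is attained where $\rho=t$. This proves the Claim.

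Choose $x_1,\dots,x_l$ such that the sets $O_{x_i}$ cover $\Sigma$. Choose pairwise distinct numbers $t_i\in J_{x_i}$, and then $\delta>0$ such that the intervals $(t_i-\delta,t_i+\delta)$ are disjoint. Proposition \ref{prop:local}, applied in the chart at $x_i$ with $t=t_i$, gives a family $\V_i$. Let $\V$ consist of the members of all the $\V_i$. Members of different families have disjoint closures, since $\rho$ separates them. Therefore $G_j(\V)=\bigcup_iG_j(\V_i)$.

A $q$-pseudoconcave set $Z\subset\M$ is $1$-pseudoconcave. So it meets $\Sigma$, hence some $O_{x_i}$, and hence $C_{x_i,t_i}$. By Proposition \ref{prop:local} it meets $G_j(\V_i)$. Thus $Z$ is not contained in $\kk_j(\V)$.
\end{proof}

\section{Proof of the Main Theorem}

\noindent{\bf Part (1).} The condition is sufficient by Lemma \ref{lem:glue}(b), since $(\omega,q)$-convex functions are $q$-convex.

Conversely, let $\varphi$ be smooth and $q$-convex near $\K$. Using a cutoff, we may assume that $\varphi\in C^\infty(\M)$. Fix a Hermitian metric $\omega_0$. Let $\mathcal L$ be the self-adjoint endomorphism which represents the Levi form of $\varphi$, and let $\lambda_1\le\dots\le\lambda_n$ be its eigenvalues. There are $a,b>0$ with $\lambda_q\ge a$ and $\lambda_1\ge-b$ on $\K$. Choose a positive continuous function $\theta$ on $\R$ which equals $qb/a$ on $(-\infty,0]$ and $1$ on $[a,\infty)$.

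With respect to the continuous metric $\omega_0(\theta(\mathcal L)\,\cdot,\cdot)$, the Levi form has the eigenvalues $\lambda_i/\theta(\lambda_i)$. On $\K$ these are at least $a$ for $i\ge q$ and at least $-a/q$ for $i<q$. So the sum of any $q$ of them is at least $a/q$. If $\omega$ is a sufficiently close smooth metric, then $\varphi$ is $(\omega,q)$-convex near $\K$. As $\varphi$ attains a maximum on every nonempty closed subset of $\K$, no such subset is $(\omega,q)$-pseudoconcave.

\medskip
\noindent{\bf Part (2).} Apply Theorem \ref{thm:DF} to the function given by Lemma \ref{lem:glue}(a).

\medskip
\noindent{\bf Part (3).} Put $j=\lfloor n/q\rfloor$. Since $2\le q\le n$, we have $1\le j\le n-1$ and $n<(j+1)q$. Theorem \ref{thm:family} gives a finite family $\V$ of Stein open sets such that the compact set $\K=\kk_j(\V)$ has no $q$-pseudoconcave subsets. By Theorem \ref{thm:obstruction}, $\K$ possesses no smooth $(n-j)$-convex function. Finally, $n-j=\tilde q-1$. \hfill$\Box$

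\section{Applications and open questions}

\noindent{\bf 1. Removal of corners.} For fixed $q\ge2$, the number $n-\lfloor n/q\rfloor$ is nondecreasing in $n$ and equals $q$ for $n=q+1$. So $\tilde q>q$ whenever $1<q<n$, while $\tilde q=q$ for $q=1$ and for $q=n$. This tells us exactly when the corners in the theorem of Pawlaschyk--Shcherbina can be dispensed with.

\begin{corollary}
Let $\M$ be a compact complex manifold of dimension $n$ and let $1\le q\le n$. Every compact subset of $\M$ without $q$-pseudoconcave subsets possesses a smooth $q$-convex function if and only if $q=1$ or $q=n$.
\end{corollary}

The failure is not caused by irregularity of $\K$. Let $\K$ be as in part (3), and let $u$ be a $q$-convex function with corners near $\K$. Let $\Omega\supset\K$ be any smoothly bounded open set which is relatively compact in the domain of $u$. A maximum of $u$ on a closed subset of $\overline\Omega$ is a local maximum on that subset of one of the smooth functions defining $u$. So $\overline\Omega$ has no $q$-pseudoconcave subsets, and it also satisfies (3).

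The manifold $\Omega$ carries a $q$-convex function with corners, but no smooth $(\tilde q-1)$-convex function at all. Thus the index in Theorem \ref{thm:DF} remains optimal when the smooth function is required neither to approximate nor to exhaust.

\medskip
\noindent{\bf 2. The two convexity indices of a compact.} For a nonempty compact set $\K\subsetneq\PP^n$, let $q_{\rm c}(\K)$ be the least $q$ such that $\K$ has no $q$-pseudoconcave subsets. Let $q_{\rm s}(\K)$ be the least $q$ such that $\K$ possesses a smooth $q$-convex function. All the possible values can now be listed.

\begin{theorem}
Let $1\le q\le n$. There is a compact set $\K\subset\PP^n$ with $q_{\rm c}(\K)=q$ and $q_{\rm s}(\K)=r$ if and only if the integer $r$ satisfies $q\le r\le n-\lfloor n/q\rfloor+1$.
\end{theorem}

\begin{proof}
The inequalities are necessary by Definition \ref{def:concave} and part (2) of the Main Theorem. For $q=1$ the only pair is realized by a point, so let $q\ge2$. As $d$ runs from $q$ to $n$, the number $d-\lfloor d/q\rfloor+1$ starts at $q$ and grows in steps of $0$ or $1$. Choose $d$ for which it equals $r$, and note that $r\le d$.

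Let $\K_0\subset\PP^d$ be given by part (3), and put $\K=\K_0\cup\PP^{q-1}$ for a linear subspace $\PP^{q-1}\subset\PP^d$. In suitable local coordinates on $\PP^d$ this subspace is the zero set of the $q$-convex function $|z_q|^2+\dots+|z_d|^2$. Hence a $q$-pseudoconcave subset of $\K$ has no point outside $\K_0$, and so there is no such subset. The subspace $\PP^{q-1}$ is $(q-1)$-pseudoconcave, because the restriction to it of a $(q-1)$-convex function has a positive Levi eigenvalue everywhere. Computed in $\PP^d$, the two indices of $\K$ are therefore $q$ and, by parts (2) and (3), $r$.

They do not change under the linear embedding $\PP^d\subset\PP^n$. Indeed, for $k\le d$ a $k$-convex function on an open subset of $\PP^n$ restricts to a $k$-convex function on $\PP^d$. Conversely, a $k$-convex function near a compact subset of $\PP^d$ has a $k$-convex extension near that set: extend it smoothly and add a large multiple of $(|z_{d+1}|^2+\dots+|z_n|^2)/(|z_0|^2+\dots+|z_n|^2)$, written in homogeneous coordinates.
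\end{proof}

\noindent{\bf 3. Thin compacts.} For a given $q\ge2$, the smallest dimension in which a loss occurs is $n=q+1$. The examples there have finite $(2q+2)$-dimensional Hausdorff measure. We do not know whether smaller sets can behave in the same way.

\medskip
\noindent{\bf Question.} Let $\K$ be a compact set without $q$-pseudoconcave subsets whose $(2q+2)$-dimensional Hausdorff measure is zero. Must $\K$ possess a smooth $q$-convex function?

\end{document}
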